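\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Fc}{\mathcal F^2}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Tr}{\mathfrak S_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Symbols of critical growth]{Toeplitz operators defined by improper integrals: the critical growth of symbols in the Fock space}
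\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozenblum and Vasilevski proved that every bounded operator in the Fock space is a Toeplitz operator whose symbol is a weakly convergent series of derivatives of measures, of unbounded order. We show that neither derivatives nor singular measures are needed. Every bounded operator in $\Fc(\C^n)$ has a smooth function symbol, depending linearly on the operator. The Toeplitz integral, taken over a fixed sequence of balls, converges strongly on the whole space, and in norm if the operator is compact.

The symbol can be taken to be $O(e^{2|z|^2-\omega(|z|)})$ for any prescribed continuous $\omega(r)=o(r)$. This is sharp: under the bound $O(e^{2|z|^2-\delta|z|})$, $\delta>0$, symbols are unique and the projection onto the constants has none. We also find which sequences of balls admit symbols of Gaussian growth, and the asymptotics of the best exponent.
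\end{abstract}
\maketitle

\section{Introduction}

A Toeplitz operator in the Fock space $\Fc=\Fc(\C^n)$ is given by the form $\int a f\bar g\,d\nu$, where $d\nu=\pi^{-n}e^{-|z|^2}dV$. The supply of such operators depends on what the symbol $a$ may be and on how the integral is understood. For bounded symbols and $n=1$, it was recently described by Lin, Lu and Zu \cite{LLZ}. Unbounded symbols that are square integrable against every shift of $\nu$ still miss very simple operators. They produce neither the reflection $(Jf)(z)=f(-z)$, see \cite[Theorem 17]{BC}, nor, for $n=1$, any nonzero operator of finite rank \cite{BR}.

Several constructions go further. Grudsky and Vasilevski \cite[Theorem 3.7]{GV} found a function symbol for each bounded \emph{radial} operator in $\Fc(\C)$. Their integrals, however, are defined only on polynomials; see \cite{RRS} for the resulting questions of domain. Amour, Lerner and Nourrigat \cite{ALN} attached to an arbitrary operator a symbol which is a Gelfand--Shilov generalized function. Approximation of a given operator by Toeplitz operators with \emph{varying} regular symbols is classical \cite{Kl,En,BC}.

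The result closest to ours is due to Rozenblum and Vasilevski \cite[Theorems 6.13 and 6.15]{RV}. Let $\Pi_j$ be the orthogonal projection onto polynomials of degree at most $j$. They write the form of any bounded operator $A$ in $\Fc(\C)$ as a series, convergent for all $f,g\in\Fc$, whose partial sums correspond to $\Pi_jA\Pi_j$. The $j$-th term involves derivatives of order $j$, so that the symbol has, in general, infinite differential order, even for compact $A$.

Our purpose is to lower this order to zero and to find the exact cost of doing so. We keep the requirement of convergence for all $f,g$, and use as terms the integrals of one function over consecutive spherical shells. Thus, we call $a$ a symbol of $A$ if, for some radii $R_j\to\infty$,
\begin{equation}\label{eq:intro}
\langle Af,g\rangle=\lim_{j\to\infty}\int_{|z|<R_j}a f\bar g\,d\nu\qquad\text{for all } f,g\in\Fc .
\end{equation}
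The main result (Theorem \ref{th:main}) is the following. \emph{Let $\omega(r)=o(r)$ be continuous. There are radii $R_j$ such that every bounded operator $A$ has a smooth symbol $a$, linear in $A$, with}
\[
|a(z)|\le\|A\|\,e^{2|z|^2-\omega(|z|)} .
\]
The $j$-th integral in \eqref{eq:intro} defines an operator within $2^{-j}\|A\|$ of $\Pi_jA\Pi_j$. In particular, the convergence is strong, and it is norm convergence for compact $A$.

The growth cannot be lowered. \emph{For symbols that are $O(e^{2|z|^2-\delta|z|})$ with some $\delta>0$, the operator determines the symbol, and neither $J$ nor $\Pi_0$ has one} (Theorem \ref{th:sub}). So the existence of symbols for all operators begins exactly where their uniqueness ends (Corollary \ref{cor:dich}). The passage to a sequence of radii cannot be avoided either (Proposition \ref{prop:all}).

The radii may also be prescribed (Theorem \ref{th:radii}). Without a growth restriction any sequence will do. Gaussian growth can be achieved if and only if $q=\limsup R_{j+1}/R_j>1$. The infimum of the exponents $\kappa$ in the bound $e^{\kappa|z|^2}$ equals $2$ precisely when $q=\infty$, and it behaves as
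\[
2+\frac{\pi^4}{8\log^2q}\,(1+o(1)),\qquad q\to\infty .
\]

The proofs rest on a duality criterion for an arbitrary majorant of the symbol (Theorem \ref{th:crit}) and on uniqueness theorems for the Berezin transform, global and on shells (Section \ref{se:est}). Several of the tools have known sources. Successive correction by blocks, found by a Hahn--Banach argument, is the standard device in the theory of universal series \cite{BGNP}. Symbols assembled from distant blocks also appear, for a different purpose, in Looi's counterexamples to the Berger--Coburn conjecture \cite{Lo}. Lemma \ref{le:PL} adapts the proof of Hardy's uncertainty principle \cite{Ha}. The negative part of Theorem \ref{th:radii} follows the ideas of Ostrowski's theory of overconvergence; see \cite{Mo} for the role of the same ratio $q$ for universal Taylor series.

\section{Forms defined by improper integrals}

The space $\Fc$ consists of the entire functions in $L_2(\C^n,d\nu)$, and $dV$ is the Lebesgue measure. We use the basis $e_\alpha=z^\alpha/\sqrt{\alpha!}$, the reproducing kernels $K_z(w)=e^{w\cdot\bar z}$, and the unit vectors $k_z=e^{-|z|^2/2}K_z$, which tend to zero weakly as $|z|\to\infty$. We write $B_R=\{|z|<R\}$, $\chi_R$ for the indicator function of $B_R$, and $\Sph$ for the unit sphere. A \emph{shell} is a set $\{r<|z|<r'\}$.

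The trace class $\Tr$, with norm $\|\cdot\|_1$, is the dual of the space of compact operators. Its unit ball is compact and metrizable in the weak$^*$ topology. The Berezin transform $\wt S(z)=\langle Sk_z,k_z\rangle$ of a bounded operator $S$ is real analytic, and it vanishes identically only for $S=0$. For an integrable function $b$ with compact support, the form $\int bf\bar g\,d\nu$ defines the trace class operator
\[
T_b=\pi^{-n}\int b(z)\langle\cdot,k_z\rangle k_z\,dV(z),
\]
and
\begin{equation}\label{eq:trace}
\tr(ST_b)=\pi^{-n}\int b\,\wt S\,dV .
\end{equation}

\begin{definition}
Let $\Rb=\{R_j\}$ be an increasing sequence of positive numbers tending to infinity. A locally integrable function $a$ is an \emph{$\Rb$-symbol} of a bounded operator $A$ if \eqref{eq:intro} holds, that is, if $T_{a\chi_{R_j}}\to A$ weakly. It is a \emph{symbol} of $A$ if it is an $\Rb$-symbol for some $\Rb$.
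\end{definition}

By the Banach--Steinhaus theorem, the operators $T_{a\chi_{R_j}}$ are then uniformly bounded. Finite rank operators are dense in $\Tr$, so \eqref{eq:trace} gives
\begin{equation}\label{eq:test}
\tr(SA)=\lim_{j\to\infty}\pi^{-n}\int_{B_{R_j}}a\,\wt S\,dV\qquad\text{for all }S\in\Tr .
\end{equation}

\begin{example}\textsf{Classical symbols.}
If $a$ is bounded or, more generally, $|a|\,dV$ is a Fock--Carleson measure, the integrals in \eqref{eq:intro} converge absolutely. Hence $a$ is an $\Rb$-symbol of the usual Toeplitz operator for every $\Rb$.
\end{example}

\begin{example}\label{ex:dil}\textsf{Dilations as test operators.}
Let $D=\{c\in\C:|c-1|<1\}$ and $(S_cf)(z)=f((1-c)z)$ for $c\in D$. Since $S_ce_\alpha=(1-c)^{|\alpha|}e_\alpha$, we have
\[
\|S_c\|_1=(1-|1-c|)^{-n},\qquad \wt S_c(z)=e^{-c|z|^2},\qquad \tr(S_cJ)=(2-c)^{-n}.
\]
Thus any $\Rb$-symbol $a$ of $J$ satisfies
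\begin{equation}\label{eq:J}
\lim_{j\to\infty}\pi^{-n}\int_{B_{R_j}}a(z)e^{-c|z|^2}dV(z)=(2-c)^{-n},\qquad c\in D .
\end{equation}
\end{example}

\section{Obstructions to the existence of symbols}

\subsection{Symbols of subcritical growth}
We say that $a$ is \emph{subcritical} if
\begin{equation}\label{eq:sub}
\int|a(z)|\,e^{-2|z|^2+\delta|z|}\,dV(z)<\infty\qquad\text{for some }\delta>0 .
\end{equation}
The proof below is the usual Fourier argument for uniqueness (cf. \cite[p.~140]{Fo}), applied to the Weyl symbol of the operator. For the Weyl symbol as a Gaussian convolution, see \cite{BC,PP}.

\begin{theorem}\label{th:sub}
A bounded operator has at most one subcritical symbol, up to equality almost everywhere. The operators $\Pi_0$ and $J$ have no subcritical symbols.
\end{theorem}

\begin{proof}
Consider the unitary operators
\[
(J_wf)(z)=e^{2z\cdot\bar w-2|w|^2}f(2w-z),\qquad w\in\C^n .
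\]
For $\phi\in C_c^\infty(\C^n)$, let $S_\phi=\int\phi(w)J_w\,dV(w)$, in the weak sense. Evaluating $J_w$ on reproducing kernels, we get
\begin{equation}\label{eq:Sphi}
\langle S_\phi k_{z-h},k_{z+h}\rangle=e^{-2i\im(h\cdot\bar z)}\int\phi(w)e^{-2|z-w|^2}e^{4i\im(h\cdot\bar w)}dV(w).
\end{equation}
The right-hand side decays in $(z,h)$ faster than any power. Therefore the integral
\[
S_\phi=\pi^{-2n}\iint\langle S_\phi k_z,k_{z'}\rangle\,\langle\cdot,k_z\rangle k_{z'}\,dV(z)\,dV(z')
\]
converges in $\Tr$, and $S_\phi\in\Tr$.

Let $a$ be a symbol of $A$ satisfying \eqref{eq:sub}, and let $\phi$ be supported in $B_{\delta/4}$. By \eqref{eq:Sphi} with $h=0$, we have $|\wt S_\phi(z)|\le Ce^{-2|z|^2+\delta|z|}$. So \eqref{eq:test} and Fubini's theorem give
\begin{equation}\label{eq:weyl}
\tr(S_\phi A)=\pi^{-n}\int\phi(w)e^{-2|w|^2}\mathcal L_a(w)\,dV(w),
\end{equation}
where
\[
\mathcal L_a(w)=\int a(z)e^{-2|z|^2}e^{4\re(z\cdot\bar w)}dV(z).
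\]
Identify $\C^n$ with $\R^{2n}$. Then $\mathcal L_a$ extends analytically to the tube $B_{\delta/4}+i\R^{2n}$. Its restriction to $i\R^{2n}$ is, up to a dilation, the Fourier transform of the integrable function $ae^{-2|z|^2}$. By \eqref{eq:weyl}, the operator $A$ determines $\mathcal L_a$ near the origin, hence on $i\R^{2n}$, and hence it determines $a$.

For $A=\Pi_0$, the left-hand side of \eqref{eq:weyl} equals $\wt S_\phi(0)=\int\phi\,e^{-2|w|^2}dV$. Thus $\mathcal L_a\equiv\pi^n$, contrary to the Riemann--Lebesgue lemma. For $A=J$, formula \eqref{eq:Sphi} and Fourier inversion give
\[
\tr(S_\phi J)=\pi^{-n}\int\langle S_\phi k_z,k_{-z}\rangle\,dV(z)=(\pi/4)^n\phi(0).
\]
This is incompatible with \eqref{eq:weyl}, since $\mathcal L_a$ is continuous.
\end{proof}

If the integral in \eqref{eq:intro} converges absolutely for $f=g=1$, then $a$ is subcritical. So conditional convergence is unavoidable already for $\Pi_0$. For the same reason, the representations of $\Pi_0$ and $J$ given by \cite{GV} do not extend from polynomials to $\Fc$ in the sense of \eqref{eq:intro}.

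\subsection{Limits over all radii}

\begin{proposition}\label{prop:all}
There is no locally integrable function $a$ such that $T_{a\chi_R}\to J$ weakly as $R\to\infty$ through all real values.
\end{proposition}

\begin{proof}
Such a function would be an $\Rb$-symbol of $J$ for every $\Rb$. By \eqref{eq:J}, the functions $\Lambda(R,c)=\pi^{-n}\int_{B_R}ae^{-c|z|^2}dV$ would tend to $(2-c)^{-n}$ for $c\in D$. In particular, $\Lambda(R,1)$ would be bounded. Integration by parts in
\[
\Lambda(R,c)=\int_0^Re^{-(c-1)r^2}d_r\Lambda(r,1)
\]
then shows that $\Lambda(R,c)$ converges locally uniformly for $\re c>1$. The limit is analytic at $c=2$, while $(2-c)^{-n}$ is not.
\end{proof}

\section{General majorants}

By a \emph{weight} we mean a continuous function $v\ge0$ on $\C^n$. We say that shells $U_p$, $p=1,2,\dots$, form a \emph{uniqueness sequence} for $v$ if the conditions
\begin{equation}\label{eq:U}
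\|S_p\|_1\le1,\qquad\sup_p\int_{U_p}|\wt S_p|\,v\,dV<\infty
\end{equation}
imply that $S_p\to0$ weak$^*$ in $\Tr$. By compactness, it is enough to check that every weak$^*$ limit of a subsequence of $\{S_p\}$ is zero.

\begin{lemma}\label{le:HB}
Let $\{U_p\}$ be a uniqueness sequence for $v$, let $K$ be a compact operator, and let $\eps>0$. Then for all sufficiently large $p$ there is $b\in C_c^\infty(U_p)$ with $|b|\le\eps v$ and $\|T_b-K\|<\eps$.
\end{lemma}

\begin{proof}
The set $\mathcal C_p=\{T_b:b\in C_c^\infty(U_p),\ |b|\le\eps v\}$ is convex and balanced. Suppose that its distance from $K$ is at least $\eps$ for infinitely many $p$. For each such $p$, the Hahn--Banach theorem provides $S_p$ with $\|S_p\|_1=1$ and
\[
|\tr(S_pK)|\ge\eps+\sup_{T\in\mathcal C_p}|\tr(S_pT)|=\eps+\eps\pi^{-n}\int_{U_p}|\wt S_p|\,v\,dV .
\]
The equality follows from \eqref{eq:trace} and the continuity of $v$. Put $S_p=0$ for the remaining $p$. Since $|\tr(S_pK)|\le\|K\|$, conditions \eqref{eq:U} hold. But $\tr(S_pK)$ does not tend to zero, a contradiction.
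\end{proof}

In the next lemma we also allow $v\equiv\infty$, in which case the bounds involving $v$ are void.

\begin{lemma}\label{le:blocks}
Let $\mathcal U$ be a family of shells with the following property. For any compact operators $K_1,\dots,K_N$ and any $\eps,R>0$, there are a shell $U\in\mathcal U$ disjoint from $B_R$ and functions $b_m\in C_c^\infty(U)$ such that $|b_m|\le\eps v$ and $\|T_{b_m}-K_m\|\le\eps$ for all $m$.

Then there are shells $U_j=\{r_j<|z|<r_j'\}\in\mathcal U$, with $r_1\ge1$ and $r_{j+1}\ge r_j'+1$, and a linear map $L$ from bounded operators to smooth functions supported in $\bigcup U_j$, such that
\begin{equation}\label{eq:L}
\begin{gathered}
|LA|\le\|A\|\,v,\qquad L(A^*)=\overline{LA},\\
\|T_{(LA)\chi_{r_j'}}-\Pi_jA\Pi_j\|\le2^{-j}\|A\|,\qquad j\ge1 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We construct by induction the shells $U_j$ and maps
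\[
L_jA=\sum_{|\alpha|,|\beta|\le j}\langle Ae_\alpha,e_\beta\rangle\,b^{(j)}_{\alpha\beta},\qquad b^{(j)}_{\alpha\beta}\in C_c^\infty(U_j).
\]
If this has been done for $i<j$, then
\[
\Pi_jA\Pi_j-\sum_{i<j}T_{L_iA}=\sum_{|\alpha|,|\beta|\le j}\langle Ae_\alpha,e_\beta\rangle K_{\alpha\beta},
\]
with compact operators $K_{\alpha\beta}$ not depending on $A$. Let $N$ be the number of terms on the right. Apply the hypothesis to the $K_{\alpha\beta}$, with $\eps=2^{-j}/N$ and $R=r'_{j-1}+1$, where $r'_0=0$. This gives $U_j$ and $b^{(j)}_{\alpha\beta}$, and
\[
|L_jA|\le\|A\|\,v,\qquad\Big\|\sum_{i\le j}T_{L_iA}-\Pi_jA\Pi_j\Big\|\le2^{-j}\|A\| .
\]
The shells are disjoint and go to infinity, so $L'A=\sum_jL_jA$ is smooth and satisfies both inequalities in \eqref{eq:L}. Since $T_{\bar b}=T_b^*$, the map $LA=\frac12\big(L'A+\overline{L'(A^*)}\big)$ has all the required properties.
\end{proof}

\begin{theorem}\label{th:crit}
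For a weight $v$, the following are equivalent:
\begin{itemize}
\item[(a)] every bounded operator has a symbol $a$ with $|a|\le v$;
\item[(b)] if $S\in\Tr$ and $\int|\wt S|\,v\,dV<\infty$, then $S=0$.
\end{itemize}
If they hold, the conclusion of Lemma \ref{le:blocks} is valid for $v$ and the family of all shells.
\end{theorem}

\begin{proof}
If (a) holds, then \eqref{eq:test} gives $|\tr(SA)|\le\pi^{-n}\int|\wt S|\,v\,dV$ for all $S\in\Tr$ and all bounded $A$. Replacing $A$ by its multiples, we obtain (b).

Assume (b), fix $R$, and let $U_p=\{R<|z|<R+p\}$. Suppose that $S_p$ satisfy \eqref{eq:U} and that a subsequence tends weak$^*$ to $S$. The Berezin transforms then converge pointwise, and Fatou's lemma gives $\int_{|z|>R}|\wt S|\,v\,dV<\infty$. The integral over $B_R$ is finite as well, so $S=0$. Thus $\{U_p\}$ is a uniqueness sequence, and by Lemma \ref{le:HB} the hypothesis of Lemma \ref{le:blocks} is satisfied.

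Since $\Pi_jA\Pi_j\to A$ strongly, $LA$ is a symbol of $A$. Finally, (b) is not affected by multiplying $v$ by a positive constant. For $A\ne0$, the construction applied to $v/\|A\|$ gives (a).
\end{proof}

\section{Estimates for Berezin transforms}\label{se:est}

For a bounded operator $S$ and $\theta\in\Sph$, we introduce the entire function
\[
G_\theta(\zeta)=e^{-\zeta^2}\langle SK_{\bar\zeta\theta},K_{\zeta\theta}\rangle,\qquad\zeta\in\C .
\]
For real $t$ it satisfies $G_\theta(t)=\wt S(t\theta)$. Moreover,
\begin{equation}\label{eq:G}
G_{-\theta}(\zeta)=G_\theta(-\zeta),\qquad|G_\theta(\zeta)|\le\|S\|\,e^{|\zeta|^2-\re\zeta^2}.
\end{equation}

\subsection{The fastest possible decay}

\begin{lemma}\label{le:PL}
Let $F$ be an entire function with $|F(x+iy)|\le e^{2x^2}$. Suppose that $\int_0^\infty|F(x)|e^{-\delta x}dx<\infty$ for some $\delta\in\R$. Then $|F(\zeta)|\le e^{\delta\re\zeta}$ for $\re\zeta\ge0$.
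\end{lemma}

\begin{proof}
For $0<h\le1$, put
\[
H(\zeta)=e^{-\delta\zeta}\,\frac1h\int_0^hF(\zeta+t)\,dt .
\]
Then $|H(iy)|\le e^{2h^2}$. With a constant $C$ depending on $F$, $h$ and $\delta$, we also have $|H(x)|\le C$ and $|H(x+iy)|\le Ce^{3x^2}$ for $x\ge0$.

For $\eps>0$, the modulus of $H(\zeta)e^{i\eps\zeta^2}$ is $|H|e^{-2\eps xy}$. It does not exceed $C$ in the part of the first quadrant where $2\eps y\ge3x$. The rest of the quadrant is a sector of opening less than $\pi/2$, and the function has order at most two there. By the Phragm\'en--Lindel\"of theorem, the bound $C$ holds in this sector too. Letting $\eps\to0$, we see that $H$ is bounded in the first quadrant. The factor $e^{-i\eps\zeta^2}$ does the same for the fourth quadrant.

Being bounded in the right half-plane, $H$ satisfies $|H|\le e^{2h^2}$ there. It remains to let $h\to0$.
\end{proof}

\begin{proposition}\label{prop:UP}
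A compact operator $S$ is zero under either of the following conditions:
\begin{itemize}
\item[(i)] $\int|\wt S|\,e^{2|z|^2-\delta|z|}dV<\infty$ for every $\delta>0$;
\item[(ii)] $\int_\Gamma|\wt S|\,e^{\kappa|z|^2}dV<\infty$ for some $\kappa>2$ and some nonempty open cone $\Gamma\subset\C^n$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\|S\|\le1$. By \eqref{eq:G}, the function $F_\theta(\zeta)=e^{2\zeta^2}G_\theta(\zeta)$ satisfies $|F_\theta(x+iy)|\le e^{2x^2}$.

In case (i), we pass to polar coordinates. For almost every $\theta$, Lemma \ref{le:PL} applies to both $F_\theta$ and $F_{-\theta}$ with every $\delta=1,\frac12,\frac13,\dots$. Hence $|F_\theta|\le1$ in $\C$, and $F_\theta$ is constant. Since $S$ is compact,
\[
F_\theta(iy)=\langle Sk_{-iy\theta},k_{iy\theta}\rangle\to0\qquad\text{as }y\to\infty .
\]
So $F_\theta=0$ for almost all $\theta$, and $\wt S=0$.

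In case (ii), for almost every $\theta\in\Gamma\cap\Sph$ the lemma applies with all negative $\delta$, whence $F_\theta=0$. Thus $\wt S$ vanishes in $\Gamma$, and by analyticity everywhere.
\end{proof}

Compactness matters in (i), since $\wt J(z)=e^{-2|z|^2}$.

\subsection{An auxiliary harmonic function}
In the rest of this section $\ell>0$, $x=\re c$, the disk $D$ is as in Example \ref{ex:dil}, and
\[
\kappa=1+\cosh\ell,\qquad\Omega=\{c\in\C:x<\kappa\}\setminus\overline D .
\]
We set
\begin{equation}\label{eq:m}
m(\ell)=\max\Big\{\Big(\frac\ell\pi\sinh\frac{\pi^2}{2\ell}\Big)^{-2},\ 1-\frac2\ell\coth\frac\ell2\Big\}.
\end{equation}
Note that $0<m(\ell)<1$ and that $m(\ell)\to1$ as $\ell\to\infty$.

\begin{lemma}\label{le:M}
There is a positive harmonic function $M$ in $\Omega$, smooth up to $\partial\Omega$ and vanishing there, such that
\begin{itemize}
\item[(i)] $-x\le M\le\kappa-x$;
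\item[(ii)] $-\partial_xM\ge m(\ell)$ on the line $x=\kappa$;
\item[(iii)] if $\ell\le\frac13$, then $M(c)\le Ce^{-\pi^2/\ell}$ for $c\in\Omega$ with $|c-2|\le2(\kappa-2)$, where $C$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
The formula $\kappa-c=\sinh\ell\,\tanh(w/2)$, $w=\sigma+i\varphi$, maps the cylinder $0<\sigma<\ell$, $\varphi\in\R/2\pi\mathbb Z$, conformally onto $\Omega$. The circle $\sigma=\ell$ goes to $\partial D$. The circle $\sigma=0$ goes to the line $x=\kappa$, with $w=i\pi$ corresponding to infinity. In these coordinates
\[
\kappa-x=\frac{\sinh\ell\,\sinh\sigma}{\cosh\sigma+\cos\varphi}.
\]
With $\lambda=\pi/\ell$, define
\begin{equation}\label{eq:M}
M=\lambda\sinh\ell\sum_{k\text{ odd}}\frac{\sin\lambda\sigma}{\cosh\lambda(\varphi-k\pi)-\cos\lambda\sigma},
\end{equation}
where $k$ runs over odd integers of both signs. The $k$-th fraction equals $\re\cot(\lambda(w-ik\pi)/2)$. So $M$ is harmonic, positive and $2\pi$-periodic in $\varphi$, and it vanishes on $\partial\Omega$.

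Both $\lambda\cot(\lambda(w-i\pi)/2)$ and $\tanh(w/2)$ have the principal part $2/(w-i\pi)$ at $i\pi$. Hence $\kappa-x-M$ is a bounded harmonic function in $\Omega$. It vanishes on the line and lies between $0$ and $\kappa$ on $\partial D$. By the maximum principle,
\begin{equation}\label{eq:Mbound}
0\le\kappa-x-M\le\kappa\sigma/\ell ,
\end{equation}
and (i) follows.

On the line, $-\partial_xM=\lim_{\sigma\to0}M/(\kappa-x)$. By \eqref{eq:Mbound}, this limit is at least
\[
1-\frac{\kappa(1+\cos\varphi)}{\ell\sinh\ell}\ge1-\frac2\ell\coth\frac\ell2 .
\]
For the other bound in (ii), we may assume by symmetry that $0\le\varphi<\pi$. Put $\psi=(\pi-\varphi)/2\in(0,\pi/2]$. The term $k=1$ of \eqref{eq:M} contributes to the limit the quantity $(\lambda\sin\psi/\sinh\lambda\psi)^2$. It decreases in $\psi$, and its value at $\psi=\pi/2$ is the first entry in \eqref{eq:m}.

In the setting of (iii), we have $|c-\kappa|\le3(\cosh\ell-1)$, so that
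\[
|\tanh(w/2)|\le3\tanh(\ell/2)\le3\ell/2\le1/2 .
\]
Thus $\varphi$ can be chosen with $|\varphi|\le4\ell$, and then $\lambda|\varphi-k\pi|\ge|k|\pi^2/\ell-4\pi$. Since $\lambda\sinh\ell$ is bounded for $\ell\le\frac13$, the estimate follows from \eqref{eq:M}.
\end{proof}

\subsection{Uniqueness on shells}
We need H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If $\Theta$ is subharmonic in $\C$ and $f\in L_2(\C,e^{-\Theta}dV)$, then the equation $\bar\partial g=f$ has a solution with
\[
\int|g|^2e^{-\Theta}(1+|c|^2)^{-2}dV\le C\int|f|^2e^{-\Theta}dV,
\]
where $C$ is an absolute constant.

\begin{lemma}\label{le:Lap}
Let $Q\,m(\ell)>1$. There is $\eta>0$ with the following property. For each integer $k\ge0$ there are continuous functions $\mu_t$, $t\ge4$, supported in $[t,Qt+1]$, such that $|\mu_t(s)|\le C_kt^5e^{\kappa s}$ and
\[
\int\mu_t(s)e^{-cs}ds\to c^k\qquad\text{as }t\to\infty,
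\]
uniformly for $|c-1|\le1+\eta$.
\end{lemma}

\begin{proof}
Let $h(c)=\max\{\kappa-x,\,Q(\kappa-x)\}$, and define
\[
u=0\ \text{ in }\overline D,\qquad u=QM\ \text{ in }\Omega,\qquad u=\kappa-x\ \text{ for }x\ge\kappa .
\]
This function is continuous, and $u\le h$ by Lemma \ref{le:M}(i). It is subharmonic near $\partial D$, since it is nonnegative there and vanishes on the circle. Across the line $x=\kappa$, the derivative $\partial_xu$ jumps from a value not exceeding $-Qm(\ell)<-1$ to $-1$. So $u$ is subharmonic in $\C$.

Fix a smooth function $\chi$ with compact support in $\{x<\kappa\}$, equal to $1$ near $\overline D$. The support of $\bar\partial\chi$ is compact in $\Omega$, so $u\ge2\gamma$ on it for some $\gamma>0$. Choose $\eta$ so that $\chi=1$ and $u\le\gamma$ for $|c-1|\le1+2\eta$. H\"ormander's theorem with $\Theta=2tu$ gives a solution of $\bar\partial g=c^k\bar\partial\chi$ with
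\[
\int|g|^2e^{-2tu}(1+|c|^2)^{-2}dV\le Ce^{-4\gamma t}.
\]
Here and below, the constants do not depend on $t$.

The function $\Phi_t=c^k\chi-g$ is entire. In the disk $|c-1|<1+2\eta$, the function $g$ is analytic and has $L_2$-norm $O(e^{-\gamma t})$. Hence $\Phi_t\to c^k$ uniformly for $|c-1|\le1+\eta$. Further, $u\le h$ everywhere and $h\ge0$ on the support of $\chi$, so
\[
\int|\Phi_t|^2e^{-2th}(1+|c|^2)^{-2}dV\le C .
\]
Since $h$ is Lipschitz, the mean value inequality on disks of radius $1/t$ gives $|\Phi_t(c)|\le Ct(1+|c|)^2e^{th(c)}$.

The entire function $E_t(c)=t(1-e^{-c/t})/c$ tends to $1$ locally uniformly. It satisfies $|E_t(c)|\le Ct(1+|c|)^{-1}e^{x_-/t}$, where $x_-=\max\{0,-x\}$. Therefore $\Psi_t=\Phi_tE_t^4$ still tends to $c^k$ uniformly for $|c-1|\le1+\eta$, and
\[
|\Psi_t(c)|\le Ct^5(1+|c|)^{-2}e^{th(c)+4x_-/t}.
\]
Put
\[
\mu_t(s)=\frac1{2\pi i}\int_{\re c=\kappa}\Psi_t(c)e^{cs}dc .
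\]
Then $|\mu_t(s)|\le Ct^5e^{\kappa s}$. Moving the line of integration to the right, we find that $\mu_t(s)=0$ for $s<t$. Moving it to the left, we find that $\mu_t(s)=0$ for $s>Qt+4/t$. By Fourier inversion and analytic continuation, $\int\mu_t(s)e^{-cs}ds=\Psi_t(c)$ for all $c$.
\end{proof}

\begin{proposition}\label{prop:shell}
Let $Q\,m(\ell)>1$ and $\kappa'>\kappa=1+\cosh\ell$. Any shells $U_p=\{r_p<|z|<r_p'\}$ with $r_p\to\infty$ and $(r_p')^2\ge Qr_p^2+1$ form a uniqueness sequence for $v=e^{\kappa'|z|^2}$.
\end{proposition}

\begin{proof}
Let $S_p$ satisfy \eqref{eq:U}, and let $G_{p,\theta}$ be the corresponding entire functions. Fix a homogeneous polynomial $Y$ of degree $N$ on $\R^{2n}$. By \eqref{eq:G}, the formula
\[
g_p(\zeta^2)=\zeta^N\int_{\Sph}G_{p,\theta}(\zeta)Y(\theta)\,d\theta
\]
defines an entire function $g_p$, and $|e^sg_p(s)|\le C|s|^{N/2}e^{|s|}$ for $s\in\C$, uniformly in $p$.

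Write $e^sg_p(s)=\sum_jb_{p,j}s^j/j!$. The Cauchy estimate on the circle $|s|=j+1$ gives $|b_{p,j}|\le C(j+1)^{N/2+1}$. Take $\eta$ from Lemma \ref{le:Lap}. The sums $\sum_jb_{p,j}\xi^{-j-1}$ are then uniformly bounded on the circle $|\xi|=1+\eta$, and
\[
e^sg_p(s)=\frac1{2\pi i}\oint_{|\xi|=1+\eta}e^{\xi s}\sum_jb_{p,j}\xi^{-j-1}d\xi .
\]
Substituting $c=1-\xi$, we obtain
\[
g_p(s)=\int e^{-cs}d\rho_p(c),
\]
where $\rho_p$ are measures on the circle $|c-1|=1+\eta$ with uniformly bounded variations.

Fix $k$ and apply Lemma \ref{le:Lap} with $t=t_p=r_p^2$. As $p\to\infty$,
\[
(-1)^kg_p^{(k)}(0)=\int c^kd\rho_p(c)=\int\mu_{t_p}(s)g_p(s)\,ds+o(1).
\]
For $s>0$ we have $|g_p(s)|\le Cs^{N/2}\int_\Sph|\wt S_p(\sqrt s\,\theta)|\,d\theta$. Also $dV=\frac12s^{n-1}ds\,d\theta$ for $z=\sqrt s\,\theta$. Therefore
\[
\Big|\int\mu_{t_p}g_p\,ds\Big|\le Ct_p^{5+N/2}e^{-(\kappa'-\kappa)t_p}\int_{U_p}|\wt S_p|\,e^{\kappa'|z|^2}dV\to0 .
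\]
Thus all Taylor coefficients of $g_p$ tend to zero. The $g_p$ are locally uniformly bounded, so $g_p\to0$ pointwise.

If $S$ is a weak$^*$ limit of a subsequence of $\{S_p\}$, dominated convergence now gives $\int_\Sph\wt S(r\theta)Y(\theta)\,d\theta=0$ for all $r>0$ and all $Y$. Hence $\wt S=0$ and $S=0$.
\end{proof}

\section{Symbols of critical growth and corresponding Toeplitz operators}

\subsection{The representation theorem}

\begin{theorem}\label{th:main}
Let $\omega$ be a continuous real function on $[0,\infty)$ such that $\limsup_{r\to\infty}\omega(r)/r\le0$. There are radii $R_j\to\infty$ and a linear map $A\mapsto a$, from bounded operators in $\Fc(\C^n)$ to $C^\infty(\C^n)$, such that
\[
|a(z)|\le\|A\|\,e^{2|z|^2-\omega(|z|)},\qquad\|T_{a\chi_{R_j}}-\Pi_jA\Pi_j\|\le2^{-j}\|A\| .
\]
Consequently, for every $f\in\Fc$,
\begin{equation}\label{eq:rep}
(Af)(z)=\lim_{j\to\infty}\int_{|w|<R_j}a(w)f(w)e^{z\cdot\bar w}d\nu(w)
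\end{equation}
in the norm of $\Fc$. If $A$ is compact, then $T_{a\chi_{R_j}}\to A$ in the operator norm. The function assigned to $A^*$ is $\bar a$.
\end{theorem}

\begin{proof}
For each $\delta>0$, the weight $v=e^{2|z|^2-\omega(|z|)}$ is bounded below by a positive multiple of $e^{2|z|^2-\delta|z|}$. By Proposition \ref{prop:UP}(i), it satisfies condition (b) of Theorem \ref{th:crit}. Take $a=LA$ and $R_j=r_j'$ in \eqref{eq:L}. The statements on convergence hold because $\Pi_jA\Pi_j\to A$ strongly, and in norm for compact $A$.
\end{proof}

In particular, the operators \eqref{eq:rep} form a $^*$-algebra. In \cite[Theorem 4.1]{RV} this property was obtained by admitting general sesquilinear forms as symbols.

\begin{corollary}\label{cor:dich}
Let $\omega$ be continuous, and suppose that the limit $\delta=\lim_{r\to\infty}\omega(r)/r\in[-\infty,\infty]$ exists. For symbols that are $O(e^{2|z|^2-\omega(|z|)})$, the following are equivalent:
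\begin{itemize}
\item[(a)] every bounded operator has such a symbol;
\item[(b)] the rank one projection $\Pi_0$ has such a symbol;
\item[(c)] the zero operator has such a symbol that is not zero almost everywhere;
\item[(d)] $\delta\le0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\delta>0$, these symbols are subcritical, and (a), (b), (c) all fail by Theorem \ref{th:sub}. If $\delta\le0$, Theorem \ref{th:main} gives (a) and (b). For (c), take a nonzero $b\in C_c^\infty(B_1)$. The function $L(T_b)$ vanishes in $B_1$, so $b-L(T_b)$ is a nonzero symbol of the zero operator.
\end{proof}

\begin{remark}
For a single operator $A$, the induction in Lemma \ref{le:blocks} can be carried out with the compact operators $A\Pi_j$ in place of $\Pi_jA\Pi_j$, approximating just one operator at each step. The radii then depend on $A$. In return, the $j$-th shell contributes $A(\Pi_j-\Pi_{j-1})$, $j\ge2$, up to an operator of norm $O(2^{-j})$. So the series of integrals over the shells converges \emph{unconditionally} in $\Fc$ for every $f$.
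\end{remark}

\begin{example}\textsf{Symbols supported in a narrow cone.}
Let $\Gamma$ be any nonempty open cone, and let $\kappa>2$. Choose a weight $v\le e^{\kappa|z|^2}$ that vanishes outside $\Gamma$ and equals $e^{\kappa|z|^2}$ on the part $|z|\ge1$ of a smaller cone. By Proposition \ref{prop:UP}(ii) and Theorem \ref{th:crit}, every bounded operator has a smooth symbol that vanishes outside $\Gamma$ and is $O(e^{\kappa|z|^2})$.
\end{example}

\subsection{Prescribed radii}
Now let $\Rb$ be given. Denote by $\kappa(\Rb)$ the infimum of those $\kappa$ for which every bounded operator has an $\Rb$-symbol that is $O(e^{\kappa|z|^2})$. If there is no such $\kappa$, we set $\kappa(\Rb)=\infty$. By Theorem \ref{th:sub}, always $\kappa(\Rb)\ge2$.

\begin{theorem}\label{th:radii}
Let $q=\limsup_{j\to\infty}R_{j+1}/R_j\in[1,\infty]$.
\begin{itemize}
\item[(i)] Every bounded operator has a smooth $\Rb$-symbol.
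\item[(ii)] $\kappa(\Rb)<\infty$ if and only if $q>1$, and $\kappa(\Rb)=2$ if and only if $q=\infty$.
\item[(iii)] With an absolute constant $c_0>0$,
\begin{align}
q>\frac\ell\pi\sinh\frac{\pi^2}{2\ell},\quad\ell>0\quad&\Longrightarrow\quad\kappa(\Rb)\le1+\cosh\ell,\label{eq:up}\\
q<c_0\,\ell\,e^{\pi^2/(2\ell)},\quad0<\ell\le\tfrac13\quad&\Longrightarrow\quad\kappa(\Rb)\ge1+\cosh\ell.\label{eq:low}
\end{align}
Consequently, $(\kappa(\Rb)-2)\log^2q\to\pi^4/8$ as $q$ tends to infinity through finite values, uniformly in $\Rb$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\mathcal U$ consist of the shells $\{R_j<|z|<R_{j+1}\}$. Whenever Lemma \ref{le:blocks} applies to $\mathcal U$, the function $LA$ is an $\Rb$-symbol of $A$, since it vanishes on the shells that are not used.

If $S\in\Tr$ annihilates $T_b$ for all $b\in C_c^\infty(U)$, where $U$ is a shell, then $\wt S=0$ in $U$, and so $S=0$. Hence these $T_b$ are dense among compact operators. Lemma \ref{le:blocks} with $v\equiv\infty$ now gives (i).

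Next, suppose that $q^2m(\ell)>1$, and choose $Q<q^2$ with $Q\,m(\ell)>1$. For infinitely many $j$ we have $R_{j+1}^2\ge QR_j^2+1$. By Proposition \ref{prop:shell} and Lemma \ref{le:HB}, Lemma \ref{le:blocks} applies with $v=e^{\kappa'|z|^2}$ for every $\kappa'>1+\cosh\ell$. Thus $\kappa(\Rb)\le1+\cosh\ell$. In view of \eqref{eq:m}, this proves \eqref{eq:up}, and it shows that $\kappa(\Rb)=2$ for $q=\infty$. Since $m(\ell)\to1$ as $\ell\to\infty$, it also shows that $\kappa(\Rb)<\infty$ for $q>1$.

\emph{Non-existence.} Let $q<\infty$ and $Q=q^2$. Suppose that $J$ has an $\Rb$-symbol with $|a|\le Ce^{\kappa|z|^2}$. We may assume that $R_{j+1}\ge R_j+1$. Indeed, after each retained radius $R$, retain the first radius that is at least $R+1$; this does not increase the upper limit of the ratios. With $R_0=0$, consider the entire functions
\[
\Lambda_j(c)=\pi^{-n}\int_{R_j<|z|<R_{j+1}}a(z)e^{-c|z|^2}dV(z),\qquad j\ge0 .
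\]
By \eqref{eq:J}, \eqref{eq:trace} and the uniform boundedness of $T_{a\chi_{R_j}}$,
\begin{equation}\label{eq:Lam}
\sum_j\Lambda_j(c)=(2-c)^{-n},\qquad|\Lambda_j(c)|\le C(1-|1-c|)^{-n},\qquad c\in D .
\end{equation}
For all $c$, with $x=\re c$, the bound on $a$ gives
\[
|\Lambda_j(c)|\le CR_{j+1}^{2n}\exp\max\{(\kappa-x)R_j^2,\ (\kappa-x)R_{j+1}^2\}.
\]
So the subharmonic functions $R_j^{-2}\log|\Lambda_j|$, $j\ge1$, are locally uniformly bounded above. The upper semicontinuous regularization $u$ of their upper limit is therefore subharmonic, or identically $-\infty$; see \cite[Chapter 3]{Ra}. It satisfies
\begin{equation}\label{eq:u}
u\le\max\{\kappa-x,\,Q(\kappa-x)\}\ \text{ in }\C,\qquad u\le0\ \text{ in }\overline D .
\end{equation}
The second inequality follows from \eqref{eq:Lam} in $D$. It extends to $\partial D$ because a disk is non-thin at its boundary points \cite[Section 3.8]{Ra}.

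We claim that $u(2)\ge0$. Otherwise $u\le-2\gamma<0$ near the point $2$. By Hartogs' lemma \cite[Theorem 1.6.13]{Ho}, $|\Lambda_j|\le e^{-\gamma R_j^2}$ in a smaller neighborhood for all large $j$. Then the sum in \eqref{eq:Lam} stays bounded as $c\to2$, which is false.

If $q=1$, the function $u+x$ is bounded above in $\C$, hence constant. Since $u\le0$ in $D$ and $\inf_Dx=0$, the constant is nonpositive. So $u(2)\le-2$, a contradiction. Thus $\kappa(\Rb)=\infty$ for $q=1$.

Now let $\kappa=1+\cosh\ell$ with $\ell\le\frac13$. By \eqref{eq:u} and Lemma \ref{le:M}(i), the subharmonic function $u-QM$ is bounded above in $\Omega$, and its upper limit at each finite boundary point is nonpositive. The extended maximum principle gives $u\le QM$ in $\Omega$. Put $\eps=\kappa-2\ge\ell^2/2$. By \eqref{eq:u} and Lemma \ref{le:M}(iii), on the circle $c=2+2\eps e^{i\tau}$ we have
\[
u(c)\le CQe^{-\pi^2/\ell}-\eps\max\{0,\,2\cos\tau-1\}.
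\]
Averaging over $\tau$, we get
\[
0\le u(2)\le CQe^{-\pi^2/\ell}-c_1\eps
\]
with an absolute constant $c_1>0$. Hence $q\ge c_0\,\ell\,e^{\pi^2/(2\ell)}$, and \eqref{eq:low} follows. For finite $q$, the condition in \eqref{eq:low} holds when $\ell$ is small, so $\kappa(\Rb)>2$. This completes the proof of (ii).

Finally, fix $\gamma\in(0,1)$ and put $\ell_\pm=(1\pm\gamma)\pi^2/(2\log q)$. For large $q$, \eqref{eq:up} applies with $\ell_+$ and \eqref{eq:low} applies with $\ell_-$. Since $\cosh\ell-1\sim\ell^2/2$ as $\ell\to0$ and $\gamma$ is arbitrary, the asymptotic formula follows.
\end{proof}

The two conditions in (iii) differ only by a bounded factor in $q$. We do not determine the exact value of $\kappa(\Rb)$ for $1<q<\infty$.

\begin{example}\textsf{Three sequences of radii.}
For $R_j=j!$, every bounded operator has an $\Rb$-symbol that is $O(e^{\kappa|z|^2})$, for any $\kappa>2$. For $R_j=2^j$, some finite exponent serves all bounded operators, but exponents close to $2$ do not. For $R_j=j$, every bounded operator still has a smooth $\Rb$-symbol, but no $\Rb$-symbol of $J$ has Gaussian growth.
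\end{example}

\end{document}
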